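\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Collisions with a point vortex]{The critical exponent for collisions between fluid particles and a point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the vortex-wave system a point vortex moves in a planar ideal fluid whose remaining vorticity lies in $L^p$. For $p>2$, Crippa, Lopes Filho, Miot and Nussenzveig Lopes proved that almost every fluid trajectory avoids the vortex, and left open whether all of them do. We settle this question for every $p$. If $p\geq3$, no trajectory of any solution reaches the vortex. If $p>3$, the distance to the vortex decays at most polynomially in time, whereas the classical bound for bounded vorticity is double exponential. For every $p<3$ we construct an unforced solution in which a fluid particle hits the vortex in finite time. The first result comes from averaging over the differential rotation around the vortex. In the second, the particle is transported by an infinite cascade of vortex dipoles.
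\end{abstract}

\maketitle

\section{Introduction}

This article determines when a fluid particle can collide with a point vortex. We consider the vortex-wave system of Marchioro and Pulvirenti \cite{MP1,MP2} with one vortex of unit strength. After a change of the unit of time it reads
\begin{equation}\label{vw}
\begin{cases}
\partial_t\omega+\operatorname{div}(b\,\omega)=0,\qquad b(t,x)=v(t,x)+K(x-z(t)),\\
v=K*\omega,\qquad \dot z(t)=v(t,z(t)),
\end{cases}
\qquad K(x)=\frac{x^\perp}{|x|^2}.
\end{equation}

\begin{definition}
Let $p>2$. An \emph{$L^p$ solution} is a pair $(\omega,z)$, with $\omega\in L^\infty([0,T],L^1\cap L^p(\R^2))$ weakly continuous in time and $z$ Lipschitz, which satisfies \eqref{vw} in the sense of distributions. A \emph{trajectory} is a $C^1$ curve $Y$, defined on an interval, such that $Y(t)\ne z(t)$ and $\dot Y(t)=b(t,Y(t))$.
\end{definition}

Such solutions exist globally in time \cite{LMN}. The field $v$ is bounded and continuous, so trajectories issue from every point other than the vortex. They need not be unique.

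Since $K(x)\cdot x=0$, the distance $\rho=|Y-z|$ satisfies
\begin{equation}\label{naive}
|\dot\rho|\le|v(t,Y)-v(t,z)|.
\end{equation}
When $\omega$ is bounded, the right-hand side is at most $C\rho|\log\rho|$ for small $\rho$. Hence $\rho$ decays at most double exponentially and no collision occurs \cite{MP1}. This fact underlies the uniqueness theorem of Lacave and Miot \cite{LM}. For $p<\infty$ the right-hand side is only $O(\rho^{1-2/p})$, which allows collisions. The following result is what is known in that case.

\begin{theorem}[{\cite[Theorems 1.2, 1.3 and Section 4]{CLMN}}]\label{thm:flow}
For every $L^p$ solution with $p>2$, the field $b$ has a unique regular Lagrangian flow $X$. It preserves Lebesgue measure, and $\omega(t)=X(t,\cdot)_\#\omega_0$. For almost every $x$, the curve $X(\cdot,x)$ never meets the vortex.
\end{theorem}

Miot and Sharples \cite{MS} extended the avoidance statement to more general singular sets, again for almost every trajectory. Whether \emph{every} trajectory avoids the vortex when $p<\infty$ is left open in the introduction of \cite{CLMN}. We prove that the answer changes at $p=3$.

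\begin{theorem}\label{thm:main}
Let $3\le p<\infty$. Consider an $L^p$ solution and a trajectory $Y$ starting at time $0$, and set $\rho=|Y-z|$. Then $Y$ does not reach the vortex. More precisely:
\begin{enumerate}
\item if $p=3$, then $\rho(t)\ge\min\{\rho(0),1/2\}^{Ce^{Ct}}$;
\item if $p>3$ and $\beta>p/(p-3)$, then $\rho(t)\ge c\min\{\rho(0),(1+t)^{-\beta}\}$.
\end{enumerate}
The positive constants $c,C$ depend only on $p$, $\beta$ and $\|\omega_0\|_{L^p}$.
\end{theorem}

\begin{theorem}\label{thm:main2}
For every $2<p<3$ there is an $L^p$ solution with $z\equiv0$ which has a trajectory $Y:[0,t_*)\to\R^2\setminus\{0\}$ such that $t_*<\infty$ and
$$Y(t)\to0\quad\text{as }t\to t_*.$$
The vorticity has compact support and is bounded outside every neighborhood of the vortex. Its norm in $L^1\cap L^p$ can be made arbitrarily small.
\end{theorem}

In Theorem \ref{thm:main2} the velocity is locally log-Lipschitz away from the vortex. Thus $Y$ is the only trajectory issuing from $Y(0)$.

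\medskip

The exponent has a simple explanation. At distance $r$ from the vortex the fluid is sheared at the rate $r^{-2}$. A vortex dipole of size $\ell$ survives there only if its vorticity is at least of order $r^{-2}$, and an $L^p$ bound then forces $\ell\lesssim r^p$. Such a dipole crosses the streamlines at speed $\ell r^{-2}\lesssim r^{p-2}$. Finally, $\int_0^1r^{2-p}\,dr$ is finite exactly when $p<3$.

In Section \ref{sec:barrier} we show that, for $p=3$, nothing beats this speed by more than a logarithm. Vorticity that is swept past a particle pushes it first in one direction and then in the other. Only vorticity rotating at almost the same rate as the particle has a lasting effect. Estimating effects over whole encounters is an idea of Pfaffelmoser and Schaeffer \cite{Pf,Sc} for the Vlasov--Poisson system. Averaging around the vortex was recently used by Meyer \cite{Me2}, who proved uniqueness for bounded vorticity that is constant to order higher than two at the vortex. We make no assumption at the vortex, so the resonant encounters must be estimated on all scales.

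In Section \ref{sec:cascade} we prove Theorem \ref{thm:main2} with infinitely many dipoles, each of which drags material across one range of radii. The topological step rests on twisting, in the spirit of \cite{DEJ}. Each dipole must survive for a time that is an arbitrarily high power of the inverse size of its cores, and we prove this in Section \ref{sec:dipole}. There we combine approximate solutions of high order, as in \cite{Ga,DPMW,DG}, with the energy method of Arnold \cite{Ar} and Wan and Pulvirenti \cite{WP}. See \cite{Me1} for related confinement results. Section \ref{sec:end} gives a consequence for Lagrangian solutions.

\section{Proof of Theorem \ref{thm:main}}\label{sec:barrier}

The theorem follows by scaling from an estimate at unit distance.

\begin{proposition}\label{prop:drift}
Let $3\le p<\infty$. There are $A,c,\eps_0>0$, depending only on $p$, with the following property. Assume $\|\omega_0\|_{L^p}\le\eps\le\eps_0$ and set
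$$V=A\,\eps^{3/2}\log(1/\eps).$$
If a trajectory is at distance $1$ from the vortex at time $t_0$, then its distance stays in $[3/4,5/4]$ for $t_0\le t\le t_0+c/V$, as long as it is defined.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{thm:main} with Proposition \ref{prop:drift}.}
The system is invariant under $\omega\mapsto r^2\omega(r^2t,rx)$, which multiplies the $L^p$ norm by $r^{2-2/p}$. So there is $r_*>0$ such that, for $r\le r_*$, passing from distance $r$ to distance $3r/4$ takes a time at least
$$\frac{c\,r^{-(1-3/p)}}{\log(1/r)}.$$
Sum over $r_k=(3/4)^k\min\{\rho(0),r_*\}$. If $p=3$, the time needed to reach $r_k$ is at least $c\log(\log r_k/\log r_0)$. If $p>3$ and $k\ge1$, it is at least $c\,r_k^{-1/\beta}$. Both assertions follow. \hfill$\square$

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:drift}.}
Constants $C$ depend only on $p$. We choose $A$ large and then $\eps_0$ small, and we write $\delta=A^{-2/3}$. Note that
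\begin{equation}\label{young}
\eps\,(d\tau)^{1/3}\le\delta\,V^{2/3}(d\tau)^{1/3}\le\delta\big(V\tau+\sqrt{Vd}\big)\qquad\text{for all }d,\tau>0.
\end{equation}
We work in the frame of the vortex. Trajectories solve $\dot Y=K(Y)+w(t,Y)$, where $w(t,0)=0$ and $|w(t,x)-w(t,x')|\le C\eps|x-x'|^{1-2/p}$. In particular the $C^{1/3}$ norm of $w$ on $B_{10}$ is at most $C\eps$. By Theorem \ref{thm:flow}, $\omega$ is carried by trajectories, and $\mu(t)=X(t,\cdot)_\#|\omega_0|$ satisfies $|\omega|\le\mu$ and $\|\mu\|_{L^p}\le\eps$.

\medskip

\emph{Step 1. Decomposition of the kernel.}
Let $\Omega(x)=|x|^{-2}$. For two points $x,y$, let $\phi$ be the difference of their polar angles and let $u=\Omega(x)-\Omega(y)$. Along a trajectory,
$$
\frac d{dt}\Omega(Y)=\int\partial_\phi G(Y,y)\,\omega(t,y)\,dy,\qquad
G=\frac2{|x|^4}\Big(\log|x-y|-\log|y|+\frac{x\cdot y}{|y|^2}\Big).
$$
Along a pair of trajectories, any function $F$ of $(|x|,|y|,\phi)$ satisfies
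\begin{equation}\label{chain}
\dot F=u\,\partial_\phi F+w(x)\cdot\nabla_xF+w(y)\cdot\nabla_yF.
\end{equation}

From now on $1/2\le|x|\le3/2$. Let $\zeta(|y|)$ be a cutoff equal to $1$ on $[1/4,4]$ and supported in $[1/5,5]$. Let $G_0$ be $(1-\zeta)G$ minus its mean in $\phi$.

We can write $\log|x-y|$ as a smooth function plus $\sum_Dg((x-y)/D)$, where $D\le1/16$ is dyadic and $g\in C_c^\infty(B_1)$ is radial. We split the smooth part of $\zeta G$ by a partition of unity in $\phi$, and assign the scale $1$ to its pieces. This gives
$$\partial_\phi G=\partial_\phi G_0+\sum_{k\ge1}\partial_\phi G_k.$$
Each $G_k$ has a dyadic scale $D_k\le1$, with boundedly many $k$ for each scale, and $|\nabla^lG_k|\le CD_k^{-l}$ for $l\le2$. It is supported in an open set $U_k$ on which $1/6<|y|<6$, $|x-y|\le CD_k$, and $\phi$ lies in an arc of length at most $\min\{CD_k,1\}$.

Set $q_k=\sqrt{VD_k}$. If $D_k\ge V$, then $\eps D_k^{1/3}\le q_k$. So, while a pair of trajectories is in $U_k$,
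\begin{equation}\label{pair}
|\dot u|+|\dot\phi-u|+D_k\,|\dot G_k-u\,\partial_\phi G_k|\le C\eps D_k^{1/3}\le Cq_k.
\end{equation}

Our errors will be controlled by
$$M_k=\mathbf 1_{U_k}D_k^{-1}\min\{1,q_k/|u|\}.$$
Where $|x-y|\sim D$, we have $\sum_kM_k\le CD^{-1}\min\{1,\sqrt{VD}/|u|\}$. The integral in $y$ of the power $3/2$ of this function is at most $C\sqrt V$ for each dyadic $D\ge V$. The whole region $|x-y|\le V$ also contributes at most $C\sqrt V$. By H\"older's inequality,
\begin{equation}\label{majorant}
\int\sum_kM_k\,\mu\,dy\le C\eps\big(\sqrt V\log(1/\eps)\big)^{2/3}=C\delta V.
\end{equation}

\emph{Step 2. The induction hypothesis.}
Let $j_*$ be the first integer with $2^{j_*}\ge1/V$. For $0\le j\le j_*$ let
$$\mathcal A_j=\big\{\,\big||x|-1\big|\le1/2-j\eps^{1/5}\big\}.$$
All these annuli contain $\{3/4\le|x|\le5/4\}$. We prove the following statement by induction.

\smallskip

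\noindent$(P_j)$ If two trajectories stay in $\mathcal A_j$ during an interval $I$ with $|I|\le2^j$, then
$$\osc_I\big(\Omega(Y_1)-\Omega(Y_2)\big)\le V|I|+\big(V\sup_I|Y_1-Y_2|\big)^{1/2}.$$

For $|I|\le1$ this follows from the H\"older bound on $w$ and \eqref{young}. Assume $(P_j)$. It holds also for $|I|\le2^{j+1}$ if the right-hand side is doubled. Fix an interval $I$ of length $\tau\in[1,2^{j+1}]$ and a trajectory $Y$ which stays in $\mathcal A_{j+1}$ during $I$. We write $[\,\cdot\,]$ for the increment over $I$.

\medskip

\emph{Step 3. Encounters.}
Let $y(t)$ be another trajectory, and fix $k\ge1$ with $D=D_k\ge V$. Write $q=q_k$. An \emph{encounter} is a connected component $P$ of $\{t\in I:(Y,y)\in U_k\}$. We claim that there is a constant $C_1$ such that
\begin{equation}\label{fast}
|u(t_1)|\ge C_1q\ \text{ for some }t_1\in P\quad\Longrightarrow\quad\osc_Pu\le C_1q/10.
\end{equation}

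Let $u_1=|u(t_1)|$ and $P'=P\cap\{|t-t_1|\le C'D/u_1\}$. Here $C'D$ is four times the bound for the length of the arc in the definition of $U_k$.

If $u_1\ge\eps^{1/4}$, then \eqref{pair} gives $\osc_{P'}u\le C\eps^{3/4}D^{4/3}\le Cq$.

If $u_1\le\eps^{1/4}$, consider the largest subinterval of $P'$ containing $t_1$ on which $|u|\le2u_1$. There $y\in\mathcal A_j$, so $(P_j)$ bounds the oscillation of $u$ by $CVD/u_1+Cq\le Cq$. For $C_1$ large this subinterval is therefore all of $P'$.

In both cases, by \eqref{pair}, $\dot\phi$ has constant sign and $|\dot\phi|\ge u_1/2$ on $P'$. Since $\phi$ stays in its arc, $P'=P$. This proves \eqref{fast}.

Let $\chi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Set
$$Q_k=\max\{2C_1q_k,D_k/\tau\},\qquad f_k(u)=\chi(u/Q_k)/u.$$
Consider an encounter on which $\chi(u/Q_k)$ does not vanish identically. By \eqref{fast}, for all $t,t'\in P$ we have $|u(t)|\ge Q_k/2$ and $|f_k(u(t))-f_k(u(t'))|\le Cq/u(t)^2$. With \eqref{pair} we get, for any fixed $t'\in P$,
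$$\chi(u/Q_k)\,\partial_\phi G_k=f_k(u(t'))\,\dot G_k+O(M_k)\quad\text{on }P.$$
Now $G_k$ vanishes at any endpoint of $P$ that is interior to $I$. If $P$ contains an endpoint of $I$, we take it as $t'$. If $P=I$, changing $t'$ at the other endpoint costs $Cq/u^2$, which is at most $C\int_IM_k\,dt$ because $|u|\ge D/(2\tau)$. Summing over the encounters,
\begin{equation}\label{parts}
\int_I\chi(u/Q_k)\,\partial_\phi G_k\,dt=\big[f_k(u)G_k\big]+O\Big(\int_IM_k\,dt\Big).
\end{equation}

\emph{Step 4. The radial displacement.}
On the support of $G_0$ we have $|u|\ge c$. Expanding $G$ for $|y|\ge4$ and for $|y|\le1/4$ shows that $H=G_0/u$ satisfies
$$|H|+|\nabla_xH|+(1+|y|)|\nabla_yH|\le C(1+|y|)^{-2}.$$
By \eqref{chain}, $\partial_\phi G_0=\dot H+O(\eps(1+|y|)^{-2})$. The integral of this error against $\mu$ is $O(\eps^2)$, hence $O(\delta V)$.

If $D_k<V$, then $|\partial_\phi G_k|\le CM_k$. If $Q_k=2C_1q_k$, then $|(1-\chi(u/Q_k))\partial_\phi G_k|\le CM_k$. We now take $y(t)=X(t,a)$, integrate against $\omega_0(a)\,da$, and use \eqref{majorant} and \eqref{parts}. This gives
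\begin{equation}\label{rep}
[\Omega(Y)]=\sum_k[\Xi_k(t,Y)]+{\sum_k}'\int_IF_k(t,Y)\,dt+O(\delta V\tau),
\end{equation}
where $\Xi_0=\int H\omega\,dy$ and
$$
\Xi_k(t,x)=\int f_k(u)\,G_k\,\omega\,dy,\qquad F_k(t,x)=\int\big(1-\chi(u/Q_k)\big)\partial_\phi G_k\,\omega\,dy.
$$
The first sum runs over $k=0$ and the indices with $D_k\ge V$. The second runs over those $k\geq1$ among them for which $Q_k=D_k/\tau$.

The set of $y$ with $(x,y)\in U_k$ and $|u|\le Q$ has area at most $CD_kQ$. Moreover $Q_k\ge D_k/\tau$ and $\tau\ge1$. Put $D_0=1$. By H\"older's inequality, each function $Z=\Xi_k$ or $Z=\tau F_k$ occurring in \eqref{rep} satisfies, in the coordinates $(\Omega,\theta)$,
\begin{equation}\label{Z}
|Z|+D_k|\partial_\theta Z|+\frac{D_k}\tau|\partial_\Omega Z|\le C\eps(D_k\tau)^{1/3}.
\end{equation}
In particular, by \eqref{young},
\begin{equation}\label{absolute}
|[\Omega(Y)]|\le C\big(V\tau+\sqrt V\big).
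\end{equation}

\emph{Step 5. Closing the induction.}
Let $Y_1,Y_2$ stay in $\mathcal A_{j+1}$ during $I$, and set $d=\max\{\sup_I|Y_1-Y_2|,V\tau^2\}$. We subtract the two identities \eqref{rep}. By \eqref{Z}, the terms with $D_k\le Cd$ contribute at most $C\eps(d\tau)^{1/3}$. These are all the terms unless $d$ is small.

Suppose that $d$ is small, and let $u,\phi$ refer to the pair $(Y_1,Y_2)$. By $(P_j)$ and the H\"older bound on $w$,
$$\osc_Iu+\sup_I|\dot\phi-u|\le C\sqrt{Vd}\le Cd/\tau.$$
Since $|\phi|\le Cd$ throughout $I$, it follows that $|u|\le Cd/\tau$ on $I$. By \eqref{Z}, a term with $D_k\ge d$ contributes at most $C\eps(D_k\tau)^{1/3}d/D_k$. The sum of these is again at most $C\eps(d\tau)^{1/3}$.

Using \eqref{young} and the definition of $d$, we obtain
$$
\big|[\Omega(Y_1)-\Omega(Y_2)]\big|\le C\delta\Big(V\tau+\big(V\sup_I|Y_1-Y_2|\big)^{1/2}\Big).
$$
Choose $A$ so that $C\delta\le1$. Applying the estimate to all subintervals gives $(P_{j+1})$.

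Thus \eqref{absolute} holds for every trajectory that stays in $\{3/4\le|x|\le5/4\}$ during an interval of length $\tau\le1/V$; for $\tau\le1$ it is trivial. The proposition follows. \hfill$\square$

\section{Proof of Theorem \ref{thm:main2}}\label{sec:cascade}

We identify $\R^2$ with $\mathbb C$, so that $K(x)=i/\bar x$. The building block is a dipole which moves away from a fixed vortex, slowly at first and then faster.

Fix an integer $J\ge6$ and $\varrho_*\in(0,1)$. For small $\eps>0$ set
$$R_0=\eps^{-2J-4},\qquad\Gamma=\eps^5R_0^2.$$
A \emph{dipole} is a vorticity $\omega=(\pi\eps^2)^{-1}(\mathbf 1_{D_+}-\mathbf 1_{D_-})$ whose two \emph{cores} $D_\pm$ have area $\pi\eps^2$. We write their barycenters as
$$c_\pm=e^{i\Theta}(R\pm d/2),\qquad R>0,\quad d=d_1+id_2.$$

\begin{proposition}\label{prop:dipole}
Let $\eps$ be small. For $\varrho_0\in[\varrho_*,1]$ and $\Theta_0\in\R$ there is a dipole with $R=\varrho_0R_0$ and $\Theta=\Theta_0$, depending continuously on $(\varrho_0,\Theta_0)$, with the following property.

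Suppose that it is transported on $[0,t_*]$, with $t_*\le R_0/\eps$, by $\Gamma K+K*\omega+u$. Here $u$ is divergence free, and $u,\nabla u$ are continuous on the disc $\mathcal B(t)$ with center $Re^{i\Theta}$ and radius $|d|+1$. Assume that
\begin{equation}\label{hyp}
\sup_{\mathcal B(t)}|u|\le\eps,\qquad\int_0^{t_*}e(t)\,dt\le\frac{\eps^{7/2}}{R_0},\quad\text{where }\ e(t)=\sup_{\mathcal B(t)}\Big(|\nabla u|+\frac{|u|}R\Big).
\end{equation}
Then, on $[0,t_*]$:
\begin{enumerate}
\item $B(c_\pm,\eps/2)\subset D_\pm\subset B(c_\pm,3\eps/2)$ and $|D_\pm\triangle B(c_\pm,\eps)|\le C\eps^4$;
\item $d=ie^{R_0^2/R^2}+O(\eps)$, $\ \dot R=e^{-R_0^2/R^2}(1+O(\eps))$ and $\dot\Theta=\Gamma/R^2+O(1/R)$;
\item $\dot c_-=\Gamma K(c_-)+e^{i\Theta}\big(1/d_2+O(\eps)\big)$.
\end{enumerate}
The constants depend only on $J$ and $\varrho_*$.
\end{proposition}

We postpone the proof to Section \ref{sec:dipole}.

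\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main2} with Proposition \ref{prop:dipole}.}
We construct a solution with a trajectory that leaves the vortex, and then reverse time. Take $J$ so large that
$$p<\frac{6J+10}{2J+7}$$
and that $q=2^{-J}$ is smaller than an absolute constant. Set $\varrho_*=q^{1/4}$ and $B=q^{-3/2}$. Constants may depend on $J$. The index $n_0$ below is large in terms of $J$, and $N>n_0$ is arbitrary.

\medskip

\emph{Step 1. The data.}
For $n_0\le n\le N$ let
$$\eps_n=2^{-n},\qquad L_n=\eps_n^J=q^n,\qquad v_n=L_n/\eps_n,\qquad\ell_n=\eps_n^{3J+4}.$$
We use Proposition \ref{prop:dipole} with $\eps=\eps_n$, taking $\ell_n$ as the unit of length and $v_n$ as the unit of speed. The vortex of strength $\Gamma$ then becomes the unit vortex, $R_0$ becomes $L_n$, and the time $R_0/\eps$ becomes $1$. The cores have circulations $\pm v_n\ell_n$, and $v_n\ell_n^2=\eps_n^{7J+7}$.

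\emph{Generation $n$} consists of such a dipole and its five rotations by multiples of $\pi/3$. Its vorticity $\omega_n$ satisfies
\begin{equation}\label{norm}
\|\omega_n\|_{L^p}^p=C\eps_n^{6J+10-p(2J+7)},\qquad\|\omega_n\|_{L^1}\le Cv_n\ell_n,
\end{equation}
and both sequences are summable. Let $r_n(t)e^{i\theta_n(t)}$ be the midpoint of the first dipole. Define
$$\cT(x)=B+\int_1^xe^{1/y^2}\,dy,\qquad\varrho=\cT^{-1}:\R\to(0,\infty).$$
Since $q$ is small, $\varrho$ maps $[-1,1]$ into $[\varrho_*,1]$. We start with $r_n(0)=L_n\varrho(s_n)$. The parameters $s_n\in[-1,1]$ and $\theta_n(0)$ will be chosen in Step 3.

Until then we modify the dynamics. Generations $n$ and $n+1$ interact through the smooth kernel $K_n(x)=K(x)\chi(|x|/L_n^2)$, where $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. All other interactions use $K$, and the vortex is fixed at the origin. As long as the supports avoid the origin, the usual Yudovich theory \cite{MP2} applies to this system. It gives a unique solution, which keeps the symmetry and depends continuously on the parameters.

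\medskip

\emph{Step 2. The dipoles survive until time $1$.}
Suppose that \eqref{hyp} holds for every generation up to some time $t_*\le1$, where $u$ is the field of all the other dipoles. Up to that time,
\begin{equation}\label{laws}
\dot r_n=v_ne^{-L_n^2/r_n^2}(1+O(\eps_n)),\qquad\dot\theta_n=r_n^{-2}+O(v_n/r_n).
\end{equation}
With $s=t/\eps_n$ we get $\cT(r_n/L_n)=s_n+(1+O(\eps_n))s$. Hence
$$q^{1/4}L_n\le r_n\le(1+2s)L_n,\qquad\text{and}\qquad r_n\ge sL_n/6\ \text{ if }s\ge2B.$$
In particular $r_n\ge\frac13q^{7/4}(1+s)L_n$, and so
\begin{equation}\label{far}
r_m/r_n\le6q^{-7/4}(2q)^{m-n}\le1/2\qquad\text{for }m\ge n+2.
\end{equation}
For consecutive generations, the same bounds and $r_n\le3L_n$ at $s=B$ give
\begin{equation}\label{overtake}
r_{n+1}\le r_n/2\ \text{ if }s=0\text{ or }s\ge2B,\qquad r_{n+1}\ge4r_n\ \text{ if }s=B.
\end{equation}

On $0\le s\le2B$, the functions $r_n/L_n$ and $r_{n+1}/L_n$ are $O(\eps_n)$-close in $C^1$ to $\varrho(s_n+s)$ and $q\varrho(s_{n+1}+2s)$. The times at which these two model curves reach a radius $x$ differ by $g(x)+\varsigma_n$, where
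$$g(x)=\cT(x)-\tfrac12\cT(x/q),\qquad\varsigma_n=s_{n+1}/2-s_n.$$
The derivative $g'(x)=e^{1/x^2}-(2q)^{-1}e^{q^2/x^2}$ vanishes exactly once. By \eqref{overtake}, the model curves therefore cross exactly twice, once in $(0,B)$ and once in $(B,2B)$. The crossings are transversal, uniformly in the parameters. The same is then true of $r_n$ and $r_{n+1}$, and so
\begin{equation}\label{cross}
\int_0^{t_*}\frac{dt}{(L_n^2+|r_n-r_{n+1}|)^3}\le\frac C{v_nL_n^4}.
\end{equation}

We can now improve \eqref{hyp}. In the present units it asks that $|u|\le\eps_n^J$ and $\int e\,dt\le\eps_n^{2J+15/2}$, with $e=\sup(|\nabla u|+|u|/r_n)$. A dipole of generation $m$ has zero circulation. At distance $\Delta\gg\ell_m$ its field is therefore $O(\eps_m^{7J+7}\Delta^{-2})$, with gradient $O(\eps_m^{7J+7}\Delta^{-3})$. For the kernel $K_n$ the same holds at every distance, with $\Delta+L_n^2$ in place of $\Delta$. There are three contributions.

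\begin{itemize}
\item The five other dipoles of generation $n$, and the generations $m\ge n+2$, contribute $O(\eps_n^{4J+7})$ to $e$.
\item By \eqref{cross}, the generations $n\pm1$ contribute $O(\eps_n^{2J+8})$ to $\int e\,dt$. They contribute $O(\eps_n^{3J+7})$ to $|u|$.
\item If $m\le n-2$, the conjugate of the field of generation $m$ is holomorphic in $\{|x|<3r_m/4\}$. By the sixfold symmetry it vanishes to order five at the origin. By \eqref{far}, its contribution to $e$ is at most
$$C\eps_m^{7J+7}r_m^{-3}(r_n/r_m)^4\le C\eps_m^{11}\eps_n^{4J-4}.$$
\end{itemize}

Since $J\ge6$ and $r_n\leq 1$, we find $\int e\,dt\le C\eps_n^{2J+8}$ and $|u|\le C\eps_n^{2J+8}$. By continuity, the solution exists and \eqref{hyp} holds up to time $1$, for all values of the parameters.

\medskip

\emph{Step 3. Choice of the parameters.}
Let $\Delta_n=\theta_{n+1}-\theta_n$, and define
$$\alpha_n=\max_{[0,B\eps_n]}\Delta_n,\qquad\beta_n=\min_{[B\eps_n,2B\eps_n]}\Delta_n.$$
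These are continuous functions of the parameters.

The times at which $|r_n-r_{n+1}|\le3L_n^2$ form two intervals of length $O(L_n^2/v_n)$. By \eqref{laws}, $\dot\Delta_n=O(1/L_n)$ on them, so $\Delta_n$ varies by $O(\eps_n)$ on each. On the rest of $[0,2B\eps_n]$, $\dot\Delta_n$ has the sign of $r_n-r_{n+1}$. Consequently
\begin{equation}\label{angles}
|r_n-r_{n+1}|\le3L_n^2\quad\Longrightarrow\quad\Delta_n=\alpha_n+O(\eps_n)\ \text{ or }\ \Delta_n=\beta_n+O(\eps_n).
\end{equation}
Integrating \eqref{laws} between the crossings and using Fubini's theorem, we also get
$$
\alpha_n-\beta_n=\eps_nL_n^{-2}\big(S(\varsigma_n)+o(1)\big),\qquad S(\varsigma)=\int_0^\infty2x^{-3}(g(x)+\varsigma)_+\,dx.
$$
Here $o(1)\to0$ uniformly as $n_0\to\infty$, and $S$ is strictly increasing on $[-3/2,3/2]$.

Let $k_n\in\frac\pi3\Z$ be nearest to $\eps_nL_n^{-2}S(0)$. Fix $s_N=0$ and $\theta_{n_0}(0)=0$. As unknowns we take $s_n\in[-1,1]$ and $\Delta_n(0)\in[-Z,Z]$ for $n_0\le n<N$, where $Z$ is large in terms of $N$.

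If $s_n=1$ then $\varsigma_n\le-1/2$, and if $s_n=-1$ then $\varsigma_n\ge1/2$. So $\alpha_n-\beta_n-k_n$ has opposite signs on the faces $s_n=\pm1$. Likewise $\alpha_n-\pi/6$ has opposite signs on the faces $\Delta_n(0)=\pm Z$. By the Poincar\'e--Miranda theorem all these functions have a common zero, and we choose it.

Then $\alpha_n,\beta_n\in\frac\pi6+\frac\pi3\Z$. By \eqref{angles}, the supports of generations $n$ and $n+1$ are always at distance at least $2L_n^2$. The modification of the kernels is therefore never felt. Thus $\omega^N=\sum_n\omega_n$ solves \eqref{vw} on $[0,1]$ with $z\equiv0$, since its velocity $v^N$ vanishes at the origin by symmetry. Note that
\begin{equation}\label{smallv}
\|v^N\|_{L^\infty}\le C\sum_nv_n/\eps_n\le C\eps_{n_0}^{J-2}.
\end{equation}

\emph{Step 4. A one-way gate.}
Fix $n<N$ and times $t\le2B\eps_n$, so that $r_n$ is comparable to $L_n$. Let $a(t)$ be the barycenter of the negative core of the first dipole of generation $n$. Consider the moving spiral
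$$\Sigma(t)=\{a(t)e^{(1-i)\lambda}:\lambda>0\}.$$
For a trajectory $x(t)$ let $\gamma=\re\big((1-i)\log(x/a)\big)$. Then $x\in\Sigma$ if and only if $|x|>|a|$ and $\gamma\in2\pi\Z$. With $\tilde v=\dot a-K(a)$ we have
\begin{equation}\label{gate}
\dot\gamma=|x|^{-2}-|a|^{-2}+\re\Big((1-i)\Big(\frac{v^N(x)}x-\frac{\tilde v}a\Big)\Big).
\end{equation}
We claim that $\dot\gamma<0$ at every point of $\Sigma$ outside the negative core.

If $|x-a|\ge L_n^2/2$, then $|x|^{-2}-|a|^{-2}\le-c/L_n$ on $\Sigma$. This dominates the last term in \eqref{gate}, by \eqref{smallv} and Proposition \ref{prop:dipole}(3).

If $|x-a|\le L_n^2/2$, the bounds of Step 2 show that the other dipoles contribute $o(v_n)$ to $v^N(x)$. We rotate by $-\theta_n$ and return to the units of Proposition \ref{prop:dipole}. Then $x-a=\lambda e^{-i\pi/4}(1+O(L_n))$ for some $\lambda\ge\eps/2$, and $|v^N|\le C/\eps$. Since $|x|>|a|$, it suffices to show that
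$$\re\big(e^{-i\pi/4}(v^N(x)-\tilde v)\big)\le-c.$$
The term $\tilde v$ contributes $-1/(\sqrt2d_2)+o(1)$. The barycenter of the positive core is at distance at least $\max\{\lambda,1/2\}$ from $x$, so this core contributes at most $\min\{1/\lambda,2\}+o(1)$. For the negative core we compare with a disc, using Proposition \ref{prop:dipole}(1). It contributes $-1/\lambda+o(1)$ if $\lambda\ge2\eps$, and at most $-1/(2\eps)+C$ if $\eps/2\le\lambda\le2\eps$. The claim follows.

\medskip

\emph{Step 5. Transport of a material disc.}
The flow $X_t$ of $\omega^N$ is a continuous family of homeomorphisms fixing the origin. Let $\mathcal C$ be the closed disc of radius $2L_N$ about the origin. It contains generation $N$ and lies strictly inside the initial radii of the other generations. Set $h(t)=\max_{\mathcal C}|X_t|$. We show by downward induction that
\begin{equation}\label{reach}
h(2B\eps_n)\ge\tfrac9{10}\,r_n(2B\eps_n)\qquad\text{for }n_0\le n\le N.
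\end{equation}
This is clear for $n=N$. Assume it for $n+1$, and let $a,\Sigma$ be as in Step 4.

At time $B\eps_n=2B\eps_{n+1}$, by \eqref{overtake}, some particle of $\mathcal C$ satisfies $|x|\ge3|a|$. Radial speeds are bounded, so $|x|\ge2|a|$ during a further time $cL_n$. During this time \eqref{gate} gives $\dot\gamma\le-cL_n^{-2}$. Hence this particle crosses $\Sigma$ before time $2B\eps_n$.

Suppose that $X_t(\mathcal C)$ were disjoint from $\Sigma(t)$ at $t=2B\eps_n$. For $\xi\in\mathcal C$, consider the path $t\mapsto X_t(\xi)/a(t)$. It avoids the point $1$, because $\mathcal C$ does not meet the core. Its endpoints lie off the fixed curve $\{e^{(1-i)\lambda}:\lambda\ge0\}$, which joins $1$ to infinity. The algebraic number of its crossings of this curve is thus a continuous integer-valued function of $\xi$. It vanishes at $\xi=0$, hence on all of $\mathcal C$. But by Step 4 all crossings have the same sign, and one has occurred. This is a contradiction.

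Therefore $X_t(\mathcal C)$ meets $\Sigma(t)$ at $t=2B\eps_n$. So $h\ge|a|$ at that time, which gives \eqref{reach}.

\medskip

\emph{Step 6. The limit $N\to\infty$.}
Let $T=2B\eps_{n_0}\leq1$. By \eqref{reach}, $\omega^N$ has a trajectory $Y^N$ with $|Y^N(0)|\le2L_N$ and $|Y^N(T)|\ge L_{n_0}/2$.

By \eqref{norm}, the $\omega^N$ are bounded in $L^\infty(L^1\cap L^p)$, by a constant that tends to $0$ as $n_0\to\infty$. Generation $n$ lies in $\{|x|\le Cv_n\}$. So the $\omega^N$ have a common compact support, and they are uniformly bounded outside each neighborhood of the origin. Since $K\in L^{p'}_{\rm loc}$, the equation makes them weakly equicontinuous in time. Along a subsequence, $\omega^N(t)\rightharpoonup\omega(t)$ in $L^p$ and $v^N\to v$, both uniformly in time and the latter uniformly in space. The limit is an $L^p$ solution with $z\equiv0$.

The functions $|Y^N|$ are uniformly Lipschitz. Along a further subsequence they converge to a function $\rho$ with $\rho(0)=0<\rho(T)$. Let $t_0$ be the last zero of $\rho$. On $(t_0,T]$ a subsequence of $Y^N$ converges locally uniformly to a trajectory $Y$ of the limit, and $Y(t)\to0$ as $t\downarrow t_0$.

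Finally, $\omega(T-t,\bar x)$ is again a solution with $z\equiv0$. Its trajectory $\overline{Y(T-t)}$ reaches the vortex at time $T-t_0$. \hfill$\square$

\section{Proof of Proposition \ref{prop:dipole}}\label{sec:dipole}

\subsection*{Equations for the cores}
Set $\sigma=\Gamma/R^2$, $\nu=1/R$ and $\ba=(d,\sigma,\nu)$. We let $\ba$ range over the compact set
$$\mathcal K=\{1/2\le|d|\le2e^{1/\varrho_*^2},\ 0\le\sigma\le1,\ 0\le\nu\le\nu_0\},$$
with $\nu_0$ small. For $j=\pm$ we use the coordinate $y$ defined by $x=e^{i\Theta}(R+jd/2+\eps y)$. The core $D_j$ becomes a set $E_j$ with area $\pi$ and barycenter $0$. Write $f_j=\pi^{-1}\mathbf 1_{E_j}$ and $f=(f_+,f_-)$.

When $E_\pm\subset B_2$, define
$$
\varphi_j(\xi)=\frac\sigma{\nu^2}\big(\log|1+\nu\xi|-\nu\re\xi\big)-\frac\sigma2|\xi|^2-j\int\log|\xi+jd/2-\eps y'|\,f_{-j}(y')\,dy'.
$$
This is the stream function of the vortex and of the other core, in a frame rotating at the rate $\sigma$. It is smooth down to $\nu=0$. Let
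$$U_j=\int\nabla^\perp\varphi_j(jd/2+\eps y)f_j(y)\,dy,\qquad U=\tfrac12(U_++U_-).$$
The mutual terms cancel in $U_+-U_-$, so
\begin{equation}\label{U}
U_+-U_-=-2i\sigma d_1+O(\sigma\nu),\qquad U=-i/\bar d+O(\eps^2+\sigma\nu).
\end{equation}
In the first formula only the $O(\sigma\nu)$ term depends on $f$.

Averaging the velocity over each core gives
\begin{equation}\label{center}
\dot R+iR(\dot\Theta-\sigma)=U+O(\sup|u|),\qquad\dot\ba=F(\ba,f)+O(e),
\end{equation}
where
$$F=\big(U_+-U_--i\nu(\im U)\,d,\ -2\sigma\nu\re U,\ -\nu^2\re U\big).$$
The dependence on $f$ is through smooth functions of $\eps y$. Hence
\begin{equation}\label{Flip}
|F(\ba,f)-F(\ba,f')|+\nu|U_j(\ba,f)-U_j(\ba,f')|\le C\eps\nu\|f-f'\|_{L^1}.
\end{equation}

In the coordinate $y$, fluid particles near core $j$ obey
\begin{equation}\label{y}
\dot y=\eps^{-2}\nabla^\perp\Psi_j(\ba,f)+g_j,\qquad\operatorname{div}g_j=0,\quad\|g_j\|_{C^1(B_3)}\le Ce.
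\end{equation}
Here $\Psi_j=j\log|\cdot|*f_j+\eps^2W_j$. The function $\eps^2W_j$ equals
$$\varphi_j(jd/2+\eps y)-\tfrac12\eps^2\nu(\im U)|y|^2$$
minus the affine function for which $W_j(0)=0$ and $\int f_j\nabla W_j=0$. By Taylor's formula, $W_j$ is smooth down to $\eps=0$.

\subsection*{Approximate cores}
We look for sets $E_j^a=\{|y|^2<1+2h_j(\theta)\}$ that depend only on $\ba$ and $\eps$. A superscript $a$ indicates evaluation at these sets. Fix $N=4J+13$.

\begin{lemma}\label{lem:slow}
There are smooth functions $h_j(\eps,\ba,\theta)=O(\eps^2)$ such that $E_j^a$ has area $\pi$ and barycenter $0$, and
$$\mathcal R_j:=\eps^2F^a\cdot\partial_\ba h_j+\partial_\theta\big(\Psi_j^a|_{\partial E_j^a}\big)=O(\eps^{N+2}).$$
Both estimates hold for all derivatives in $(\ba,\theta)\in\mathcal K\times\mathbb S^1$.
\end{lemma}

\begin{proof}
Take $k_j=\sum_{l=2}^{N+1}\eps^lk_{j,l}(\ba,\theta)$, containing only Fourier modes $|m|\ge2$. By the implicit function theorem we can add modes $m=\pm1$, of size $O(\|k_j\|^2)$, so that the barycenter vanishes. This defines $h_j$.

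The function $\mathcal R_j$ is smooth in $(\eps,\ba,\theta)$. Indeed, the potential of a patch on its own boundary is a boundary integral, whose only singular factor is $\log|e^{i\theta}-e^{i\theta'}|$. The derivative of this potential at the disc is $h\mapsto(1-|\partial_\theta|^{-1})h$.

The Taylor coefficients of $\mathcal R_j$ of orders $0$ and $1$ in $\eps$ vanish. For $2\le l\le N+1$, the coefficient of order $l$ is
$$j\,\partial_\theta(1-|\partial_\theta|^{-1})k_{j,l}$$
plus a function determined by the $k_{\pm,l'}$ with $l'<l$. The operator is invertible on the modes $|m|\ge2$. We can thus cancel these modes successively.

The mean of $\mathcal R_j$ is zero. Moreover $\int\mathcal R_j(1+2h_j)^{1/2}e^{i\theta}\,d\theta=0$, because the barycenter of $E_j^a$ does not depend on $\ba$ and $\int_{E_j^a}\nabla\Psi_j^a=0$. So the modes $\pm1$ of $\mathcal R_j$ are controlled by the others.
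\end{proof}

As initial datum we take
$$R=\varrho_0R_0,\qquad d=\eps^{-5}/R+ie^{1/\varrho_0^2},\qquad E_j=E_j^a(\ba).$$
Let $\eta$ be a small absolute constant. We argue on a time interval on which
\begin{equation}\label{boot}
\ba\in\mathcal K,\qquad R\ge\varrho_*R_0/2,\qquad\partial E_\pm\subset\big\{\,\big||y|-1\big|\le\eta\big\},
\end{equation}
and we improve these conditions.

\subsection*{Motion of the barycenters}
By \eqref{center}, $R\le CR_0/\eps$. The angular momentum is $\int|x|^2\omega=2Rd_1+O(\eps^2)$. Its time derivative is $2\int x\cdot u\,\omega$, which is $O(Re)$ because $\int\omega=0$. By \eqref{hyp},
$$Rd_1=\eps^{-5}+O(\eps^2),\qquad\sigma d_1=R_0^2R^{-3}\big(1+O(\eps^7)\big).$$
In particular $d_1=O(\eps^5)$ and
\begin{equation}\label{slow}
|F|\le C\nu,\qquad\int\nu\,dt\le C/\eps.
\end{equation}
Now \eqref{U} and \eqref{center} give
$$\dot R=1/d_2+O(\eps),\qquad\dot d_2=-2R_0^2R^{-3}+O(\eps^5\nu+e).$$
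Therefore $\dot R\ge c$ and
$$\frac d{dt}\Big(\log d_2-\frac{R_0^2}{R^2}\Big)=O\big(\eps R_0^2R^{-3}+\eps^5\nu+e\big).$$
The time integral of the right-hand side is $O(\eps)$. This proves assertion (2) and improves the first two conditions in \eqref{boot}. Assertion (3) follows by averaging the velocity over $D_-$.

\subsection*{The relative energy}
Let $\eps^2\chi_j(\theta)$ be the boundary value $\Psi_j^a|_{\partial E_j^a}$ minus its mean. We extend $\chi_j$ as a function of $\theta$ alone for $|y|\ge1/2$, and cut it off near $y=0$. Define
$$\Phi_j=j\big(\Psi_j^a-\eps^2\chi_j\big)+\text{const},\qquad\text{so that }\Phi_j=0\text{ on }\partial E_j^a.$$
In $C^1(B_3)$, $\Phi_j$ is $O(\eps)$-close to the potential $\pi^{-1}\log|\cdot|*\mathbf 1_{B_1}$. It is bounded in $C^{1,1}(B_3)$.

Let $\delta f=f-f^a$. Each $\delta f_j$ has zero mass and zero first moment. Define a symmetric operator $\cG$ by
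$$(\cG\delta f)_j=\log|\cdot|*\delta f_j-\int\log|jd+\eps(y-y')|\,\delta f_{-j}(y')\,dy'.$$
The second term is $O(\eps\|\delta f\|_{L^1})$ in $C^1(B_3)$. Set
$$
\cE=\sum_j\int\Phi_j\,\delta f_j+\frac12\langle\delta f,\cG\delta f\rangle,\qquad
\cD=\sum_j\int\Big|\frac{|y|^2-1}2-h_j(\theta)\Big|\,|\delta f_j|\,dy.
$$
The weight in $\cD$ is comparable to the distance to $\partial E_j^a$.

\begin{lemma}\label{lem:coercive}
Under \eqref{boot}, we have $\|\delta f\|_{L^1}^2\le C\cD$ and $\cE\ge\cD/4$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\cD_j$ be the corresponding term of $\cD$. Use $s=|y|^2/2$ as radial variable. The function $\delta f_j$ is nonnegative outside $E_j^a$ and nonpositive inside. Since $\partial_s\Phi_j=1+O(\eta)$ on its support, $\int\Phi_j\delta f_j\ge(1-C\eta)\cD_j$.

Let $m^+(\theta)$ and $m^-(\theta)$ be the integrals in $s$ of the positive and negative parts of $\delta f_j$, and let $m=m^+-m^-$. As $|\delta f_j|\le1/\pi$,
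$$\frac\pi2\|m\|_{L^2}^2\le\frac\pi2\big(\|m^+\|_{L^2}^2+\|m^-\|_{L^2}^2\big)\le\cD_j.$$
This gives the first assertion.

On the annulus in \eqref{boot}, the difference $\log|y-y'|-\log|e^{i\theta}-e^{i\theta'}|$ is bounded by
$$C\eta+\log\big(1+C\eta^2|e^{i\theta}-e^{i\theta'}|^{-2}\big).$$
This function of $\theta-\theta'$ has $L^1$ norm $O(\eta)$. Replacing the first kernel by the second therefore costs $O(\eta\cD_j)$.

Convolution with $\log|e^{i\theta}-1|$ multiplies the Fourier mode $k\neq0$ by $-\pi/|k|$. The mean of $m$ vanishes. Its modes $\pm1$ are $O(\eta\sqrt{\cD_j})$, because $\delta f_j$ has zero first moment. Hence
$$\frac12\int\delta f_j\,\log|\cdot|*\delta f_j\ge-\frac\pi4\|m\|_{L^2}^2-C\eta\cD_j\ge-\Big(\frac12+C\eta\Big)\cD_j.$$
The mutual terms are $O(\eps\cD)$, and the lemma follows.
\end{proof}

We now estimate $\dot\cE$. Put $e'=e+\eps\nu\|\delta f\|_{L^1}+\eps^N$. By \eqref{Flip} we can rewrite \eqref{y} as
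\begin{equation}\label{y2}
\dot y=j\eps^{-2}\nabla^\perp(\Phi_j+\lambda_j)+\zeta_j.
\end{equation}
Here $\lambda_j$ is $(\cG\delta f)_j$ plus a linear function with gradient $O(\eps\|\delta f\|_{L^1})$. The field $\zeta_j$ is divergence free, and $\zeta_j-\nabla^\perp\chi_j=O(e')$ in $C^1(B_3)$.

By Lemma \ref{lem:slow}, $\partial_\theta\chi_j=-F^a\cdot\partial_\ba h_j+O(\eps^N)$. By \eqref{center} and \eqref{Flip}, $\dot\ba=F^a+O(e')$. So the normal velocity of $\partial E_j^a$ differs from the normal component of $\zeta_j$ by $O(e')$. In other words,
$$\varkappa_j=\partial_tf_j^a+\zeta_j\cdot\nabla f_j^a$$
is a measure on $\partial E_j^a$ with density $O(e')$. Since $\Phi_j$ vanishes on this curve, we also have
\begin{equation}\label{bdry}
\partial_t\Phi_j+\zeta_j\cdot\nabla\Phi_j=O(e')\quad\text{on }\partial E_j^a.
\end{equation}
The time derivative of $\log|\cdot|*f_j^a$ is a single layer potential with smooth density $O(\eps^2|\dot\ba|)$, and such a potential is Lipschitz. With \eqref{slow} this gives
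\begin{equation}\label{lip}
\|\partial_t\Phi_j\|_{W^{1,\infty}(B_3)}+\|\zeta_j\|_{C^1(B_3)}\le C(\eps^2\nu+e').
\end{equation}

Since the first moment of $\delta f_j$ is constant,
$$
\dot\cE=\sum_j\int\partial_t\Phi_j\,\delta f_j+\sum_j\langle\Phi_j+\lambda_j,\partial_tf_j-\partial_tf_j^a\rangle+\frac12\langle\delta f,\dot\cG\delta f\rangle.
$$
The large term in \eqref{y2} is orthogonal to $\nabla(\Phi_j+\lambda_j)$, so it drops out. Using $\Phi_j=0$ on the support of $\varkappa_j$, we are left with
$$
\dot\cE=\sum_j\Big(\int(\partial_t\Phi_j+\zeta_j\cdot\nabla\Phi_j)\,\delta f_j+\int\zeta_j\cdot\nabla\lambda_j\,\delta f_j-\langle\lambda_j,\varkappa_j\rangle\Big)+\frac12\langle\delta f,\dot\cG\delta f\rangle.
$$
We estimate the four terms in turn.
\begin{itemize}
\item By \eqref{bdry} and \eqref{lip}, the first is at most $C(\eps^2\nu+e')\cD+Ce'\|\delta f\|_{L^1}$.
\item After symmetrizing the logarithmic kernel, the second is at most $C\|\zeta_j\|_{C^1}\|\delta f\|_{L^1}^2$.
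\item The third is at most $Ce'\|\delta f\|_{L^1}$, since the logarithm is integrable on $\partial E_j^a$.
\item The last is at most $C\eps|\dot\ba|\,\|\delta f\|_{L^1}^2$.
\end{itemize}
By Lemma \ref{lem:coercive},
$$|\dot\cE|\le C\eps\nu\,\cE+C(e+\eps^N)\sqrt\cE.$$
Initially $\cE=0$. Gronwall's inequality, \eqref{slow}, \eqref{hyp} and the choice of $N$ yield
\begin{equation}\label{small}
\sqrt\cD\le C\eps^{7/2}/R_0.
\end{equation}

\subsection*{Confinement}
Consider a particle with $\eta/2\le\big||y|-1\big|\le\eta$. The mass of $|\delta f_j|$ within distance $\eta/4$ of it is at most $C\cD$. Since $\delta f_j$ is bounded, this part induces a velocity $O(\sqrt\cD)$. The remaining part induces a velocity $O(\|\delta f\|_{L^1})$. Thus $|\nabla\lambda_j(y)|\le C\sqrt\cD$, and \eqref{y2} and \eqref{lip} give
$$\Big|\frac d{dt}\Phi_j(t,y(t))\Big|\le C\big(\eps^{-2}\sqrt\cD+\eps^2\nu+e'\big).$$
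By \eqref{slow} and \eqref{small}, the integral of the right-hand side over a time $R_0/\eps$ is $O(\eps^{1/2})$. On the other hand, $\Phi_j$ must change by at least $c\eta$ for a particle to pass from $\big||y|-1\big|=\eta/2$ to $\big||y|-1\big|=3\eta/4$. So no particle of $\partial E_j$ does this.

This improves the last condition in \eqref{boot}, which therefore holds on all of $[0,t_*]$. Finally $|E_j\triangle B_1|\le C(\eps^2+\sqrt\cD)\le C\eps^2$, and assertion (1) follows. \hfill$\square$

\section{Lagrangian solutions near the vortex}\label{sec:end}

For bounded vorticity, the persistence of a constant region around the vortex is the starting point of \cite{LM}. Theorem \ref{thm:main} extends it to unbounded vorticity.

\begin{corollary}
Consider an $L^p$ solution with $p\ge3$, and assume that $\omega_0=\alpha$ on $B(z(0),r)$ for some constant $\alpha$. Then $\omega(t)=\alpha$ on $B(z(t),r(t))$, where $r(t)>0$ is the lower bound of Theorem \ref{thm:main} with $\rho(0)=r$. If $\omega_0\in L^1\cap L^\infty$, then $r(t)\ge c_\beta(1+t)^{-\beta}$ for every $\beta>1$.
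\end{corollary}

\begin{proof}
By Theorem \ref{thm:flow}, $\omega(t)-\alpha=X(t,\cdot)_\#(\omega_0-\alpha)$. By Theorem \ref{thm:main}, trajectories starting outside $B(z(0),r)$ are outside $B(z(t),r(t))$ at time $t$. For the last assertion, take $p$ large.
\end{proof}

We do not claim that the polynomial rates are optimal. The solution of Theorem \ref{thm:main2} has vorticity of both signs, and we do not know the critical exponent for vorticity of one sign.

\end{document}
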